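\documentclass[12pt, a4paper]{amsart}

\usepackage{palatino}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Obj}{Obj}
\DeclareMathOperator{\diag}{diag}

\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\triv{\{1\}}

\title[Multiplicative semigroups and $P$-graphs]{A counting proof that multiplicative semigroups give rise to $P$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $U$ be a compact open subgroup of a totally disconnected, locally compact group, and let $P$ be a semigroup that is multiplicative over $U$ and lies in a discrete subgroup $H\cong\ZZ^k$ for which $U$ is tidy. Praeger, Ramagge and Willis used the structure theory of flat groups to prove that certain cosets of $U$ form a regular, rooted, strongly simple $P$-graph. It is shown here that their theorem follows from a count of the paths of length two in the coset space. The proof uses no structure theory, and it needs neither tidiness of $U$ for $H$ nor finite generation of~$P$.
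\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A totally disconnected, locally compact group $G$ acts on the cosets of any compact open subgroup $U$ with finite suborbits, and so questions about $G$ can often be turned into questions about locally finite graphs. The \emph{scale} and the \emph{tidy subgroups} of Willis~\cite{Wi94} are a case in point. M\"oller~\cite{Mo} attached to an element $x$ a directed graph on the cosets $Ux^nu$, where $n\geq0$ and $u\in U$. He showed that, degenerate cases aside, tidiness of $U$ for $x$ amounts to this graph being a regular rooted tree. Bywaters and Tornier~\cite{BT} have since carried his approach over to endomorphisms.

Praeger, Ramagge and Willis~\cite{PRW} replaced the powers of $x$ by a subsemigroup $P$ of a discrete group $H\cong\ZZ^k$ for which $U$ is tidy. The tree is then replaced by a \emph{$P$-graph}, a category whose morphisms have degrees in $P$ and factor uniquely whenever their degrees factor, see~\cite{KP,BSV}. Their main result,~\cite[Theorem~5.15]{PRW}, says that the cosets $Uxu$, with $x\in P$ and $u\in U$, form a regular, rooted, strongly simple $P$-graph if $P$ is multiplicative over~$U$.

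Their proof, which is the only one known to us, rests on the theory of flat groups developed in~\cite{Wi04}, see also~\cite{Wi25}. The decomposition $U=U_0U_1\cdots U_q$ of a tidy subgroup and the accompanying formula for the scale are used to study maximal scale-multiplicative semigroups, and thus to find a factorisation $U=U_+U_-$ suited to all elements of $P$ at once~\cite[Section~4]{PRW}. That factorisation is then applied three times: to compare stabilisers; to show, with the help of a compactness criterion from~\cite{Wi94}, that the double cosets $UxU$ are distinct; and to construct the isomorphisms required for regularity.

We give a proof that needs only the orbit--stabiliser theorem and the pigeonhole principle. Multiplicativity equates a number of paths of length two with a number of points that those paths must reach, and this is the factorisation property. Applying that property to the two paths given by $xy=yx$ shows that the degree is well defined. Finally, the construction is made on the whole coset space, where $G$ acts transitively, so that regularity holds by symmetry.

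Two of the ingredients are old. Working with the descendants of one point in a $G$-invariant graph is M\"oller's idea, and the link between his tree and multiplicativity of indices along the powers of one element is in~\cite[Section~3]{Mo}. The count in Lemma~\ref{lem:count} is a form of the standard fact that the number of cosets defines a ring homomorphism on a Hecke algebra~\cite[Section~3.1]{Sh}. The relation it yields is familiar from Iwahori--Hecke algebras~\cite{IM}, and a related identity for the powers of one element is derived from tidiness in the proof of~\cite[Lemma~2.4]{BRW}. Our contribution is to observe that this count, together with Lemma~\ref{lem:disjoint}, can replace all of the structure theory in the theorem of~\cite{PRW}.

Section~\ref{sec:example} shows the count at work in a tree, and section~\ref{sec:basics} fixes notation. The whole of the proof is in subsection~\ref{sec:proof}, where the result appears as Theorem~\ref{thm:main}. Sections~\ref{sec:examples} and~\ref{sec:questions}, on which the proof does not depend, examine the hypotheses and record a converse and a version for nilpotent groups.

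\section{Instructive graph-theoretic example}
\label{sec:example}

The group below is the one used as an illustration in~\cite[Example~1]{Mo} and~\cite[Example~2.1]{PRW}. All group actions are on the right.

\begin{example}
\label{ex:tree}
Let $T$ be the regular tree of valency $q+1\geq3$ and let $G=\Aut(T)$. Suppose that $x\in G$ translates a line of $T$ by one step, and let $\nu$ be an arc of that line pointing in the direction of translation. The cosets of the stabiliser $U$ of $\nu$ correspond to the arcs of $T$. The $G$-orbit of $(\nu,\nu x^n)$ consists of the pairs formed by the first and last arcs of a non-backtracking walk with $n+1$ arcs. Call such a pair an \emph{$n$-move}. There are $q^n$ of them starting from each arc.

From a given arc, an $i$-move followed by a $j$-move can be made in $q^iq^j$ ways. Between them, these must reach the targets of all the $(i+j)$-moves, and there are $q^{i+j}$ targets. So each target is reached exactly once, and nothing else is reached. Thus unique factorisation of moves can be read off from the numbers alone.

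If vertices are used in place of arcs, the numbers no longer match. There are $(q+1)^2$ ways to take two steps but only $(q+1)q$ vertices at distance two, the surplus being the walks that turn back.
\end{example}

\section{Background material and notation}
\label{sec:basics}

From now on $U$ is a compact open subgroup of a totally disconnected, locally compact group $G$. The group $G$ acts by right multiplication on the set $\Omega=U\backslash G$ of right cosets. We write $\nu$ for $U$ regarded as a point of $\Omega$, so that the stabiliser of $\nu$ is~$U$.

\subsection{Multiplicative semigroups}
\label{sec:mult}

For $x\in G$ put
\[
m(x)=|xUx^{-1}:xUx^{-1}\cap U|=|U:U\cap x^{-1}Ux|.
\]
This index is finite because $U$ is compact and open. Since $U\cap x^{-1}Ux$ is the stabiliser of $\nu x$ in $U$, the orbit $\nu xU=\{\nu xu\mid u\in U\}$ has $m(x)$ points.

\begin{definition}
\label{defn:mult}
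A subsemigroup $P$ of $G$ is \emph{multiplicative over $U$} if $m(xy)=m(x)m(y)$ for all $x,y\in P$.
\end{definition}

The definition in~\cite{BRW} and~\cite[Definition~3.7]{PRW} also asks that the semigroup contain $U$. A subsemigroup of a discrete torsion-free group cannot do so unless $U$ is trivial, and so we omit that clause. If $P$ lies in a larger semigroup that is multiplicative in the stricter sense, then it clearly satisfies Definition~\ref{defn:mult}.

The hypothesis may also be put in terms of the \emph{scale} $s(x)$, which is the least value taken by $m(x)$ as $U$ ranges over the compact open subgroups of $G$. By~\cite[Theorem~3.1]{Wi01}, $U$ is \emph{tidy} for $x$ if and only if $m(x)=s(x)$, and the reader may take this as the definition. Hence, when $U$ is tidy for every element of $P$, Definition~\ref{defn:mult} says that $s$ is multiplicative on $P$. The scale and tidiness play no part in our proof.

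\subsection{Orbitals}

For $x\in G$, the \emph{orbital} $E_x$ is the $G$-orbit
\[
E_x=(\nu,\nu x)G=\{(\nu g,\nu xg)\mid g\in G\}\subseteq\Omega\times\Omega .
\]
In particular, $E_1$ is the diagonal. Write $\alpha\xrightarrow{x}\beta$, and call $\beta$ an \emph{$x$-successor} of $\alpha$, if $(\alpha,\beta)\in E_x$. Since $\nu g=\nu$ precisely when $g\in U$, the $x$-successors of $\nu$ are the points of $\nu xU$. As $G$ preserves $E_x$ and is transitive on $\Omega$, it follows that
\begin{equation}
\label{eq:valency}
\text{every point of $\Omega$ has exactly $m(x)$ $x$-successors.}
\end{equation}
An \emph{$(x,y)$-path} is a triple $(\alpha,\beta,\gamma)$ such that $\alpha\xrightarrow{x}\beta\xrightarrow{y}\gamma$.

\section{$P$-graphs}
\label{sec:P-graphs}

\subsection{Definitions}

The terminology is that of~\cite[Definitions~5.1 and~5.3]{PRW}. Morphisms are composed from left to right, as they are in~\cite[Theorem~5.15]{PRW}.

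\begin{definition}
Let $P$ be a subsemigroup of a group with $P\cap P^{-1}=\triv$. A \emph{$P$-graph} is a countable category $\mathscr L$ with a functor $d\colon\mathscr L\to P$, the \emph{degree map}, that has the \emph{factorisation property}: whenever $d(\lambda)=xy$ with $x,y\in P$, there is exactly one way to write $\lambda=\lambda_1\lambda_2$ with $d(\lambda_1)=x$ and $d(\lambda_2)=y$.
\end{definition}

An object $\beta$ of a category $\mathscr L$ is a \emph{descendant} of $\alpha$ if there is a morphism from $\alpha$ to $\beta$. The full subcategory on the descendants of $\alpha$ is denoted by $\mathscr L^\alpha$. It contains every morphism whose domain is a descendant of $\alpha$. Consequently it inherits the factorisation property from $\mathscr L$, and $(\mathscr L^\alpha)^\beta=\mathscr L^\beta$ for each of its objects~$\beta$.

\begin{definition}
A $P$-graph $\mathscr L$ is
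\begin{enumerate}[(i)]
\item \emph{rooted} if $\mathscr L^\alpha=\mathscr L$ for exactly one object $\alpha$, called the \emph{root};
\item \emph{strongly simple} if no two distinct morphisms have the same domain and the same codomain; and
\item \emph{regular} if, for all objects $\alpha$ and $\beta$, there is a degree-preserving isomorphism $\mathscr L^\alpha\to\mathscr L^\beta$.
\end{enumerate}
Its \emph{$1$-skeleton} with respect to a generating set $\Sigma$ of $P$ is the directed graph whose vertices are the objects and whose edges are the morphisms with degree in~$\Sigma$.
\end{definition}

\subsection{The $P$-graph of a multiplicative semigroup}
\label{sec:proof}

The first lemma will supply both the composition and the factorisation of morphisms.

\begin{lemma}
\label{lem:count}
Suppose that $x,y\in G$ satisfy $m(yx)=m(x)m(y)$.
\begin{enumerate}[(i)]
\item The $(x,y)$-paths are precisely the triples $(\nu g,\nu xg,\nu yxg)$ with $g\in G$. In particular, $\alpha\xrightarrow{x}\beta\xrightarrow{y}\gamma$ implies $\alpha\xrightarrow{yx}\gamma$.
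\item If $\alpha\xrightarrow{yx}\gamma$, then there is exactly one $(x,y)$-path from $\alpha$ to $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the triples $(\nu g,\nu xg,\nu yxg)$ \emph{standard}. Each is an $(x,y)$-path, since its two steps are $(\nu,\nu x)g$ and $(\nu,\nu y)xg$. Fix $\alpha\in\Omega$. By~\eqref{eq:valency}, there are $m(x)m(y)$ $(x,y)$-paths starting at $\alpha$. The end points of the standard ones among them are, by the definition of $E_{yx}$, the $yx$-successors of $\alpha$, and there are $m(yx)$ of these. The two finite numbers are equal. Hence every $(x,y)$-path starting at $\alpha$ is standard, and no two of them have the same end point.
\end{proof}

The second lemma will show that a morphism determines its degree.

\begin{lemma}
\label{lem:disjoint}
Suppose that $x,y\in G$ commute and satisfy $m(yx)=m(x)m(y)$. If $E_x\cap E_y\neq\emptyset$, then $xy^{-1}\in U$.
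\end{lemma}

\begin{proof}
Orbits that meet are equal, so $E_x=E_y$ and every $(y,x)$-path is an $(x,y)$-path. Therefore
\[
(\nu,\nu x,\nu yx)\quad\text{and}\quad(\nu,\nu y,\nu xy)
\]
are both $(x,y)$-paths from $\nu$ to $\nu yx=\nu xy$. Lemma~\ref{lem:count}(ii) gives $\nu x=\nu y$.
\end{proof}

The following is~\cite[Theorem~5.15]{PRW} without the assumptions that $U$ is tidy for $H$ and that $P$ is finitely generated. The condition $P\cap P^{-1}=\triv$ is a standing assumption in~\cite[Section~5.3]{PRW}, as well as being part of the definition of a $P$-graph.

\begin{theorem}
\label{thm:main}
Let $U$ be a compact open subgroup, and $H\cong\ZZ^k$ a discrete subgroup, of a totally disconnected, locally compact group $G$. Suppose that $P$ is a subsemigroup of $H$ that satisfies $P\cap P^{-1}=\triv$ and is multiplicative over $U$. Put
\[
\Obj(\mathscr G)=\bigcup_{x\in P}\nu xU
\quad\text{and}\quad
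\Hom(\mathscr G)=\bigcup_{x,y\in P}(\nu x,\nu xy)U,
\]
where $(\alpha,\beta)$ is regarded as a morphism from $\alpha$ to $\beta$. Then the composition and degree map
\[
(\alpha,\beta)(\beta,\gamma)=(\alpha,\gamma)
\quad\text{and}\quad
d(\nu xu,\nu xyu)=y\qquad(x,y\in P,\ u\in U)
\]
are well defined and make $\mathscr G$ a regular, rooted, strongly simple $P$-graph. Its $1$-skeleton with respect to any generating set $\Sigma$ of $P$ is the graph $\Gamma_P$ with
\[
V(\Gamma_P)=\bigcup_{x\in P}\nu xU
\quad\text{and}\quad
E(\Gamma_P)=\bigcup_{x\in P,\ y\in\Sigma}(\nu x,\nu xy)U.
\]
\end{theorem}

\begin{proof}
The group $H\cap U$ is discrete and compact, hence finite, and so it is trivial because $H$ is torsion-free. By Lemma~\ref{lem:disjoint}, the orbitals $E_x$ with $x\in P$ are therefore pairwise disjoint.

We first work on all of $\Omega$. Define $\mathscr L$ by
\[
\Obj(\mathscr L)=\Omega,\qquad \Hom(\mathscr L)=\bigsqcup_{x\in P}E_x,\qquad (\alpha,\beta)(\beta,\gamma)=(\alpha,\gamma),
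\]
and give the elements of $E_x$ degree $x$. By Lemma~\ref{lem:count}(i), the composite of a morphism of degree $x$ and one of degree $y$ is a morphism of degree $yx=xy$. Composition is plainly associative and $E_1$ provides the identities, so $\mathscr L$ is a category and the degree is a functor. The factorisation property is Lemma~\ref{lem:count}(ii). Since $G$ preserves each $E_x$, it acts on $\mathscr L$ by degree-preserving automorphisms.

Next we check that $\mathscr G=\mathscr L^\nu$. The descendants of $\nu$ are its $x$-successors for $x\in P$, and these make up $\bigcup_{x\in P}\nu xU$. The morphisms of degree $y$ in $\mathscr L^\nu$ are the second steps of the $(x,y)$-paths starting at $\nu$, for $x\in P$. By Lemma~\ref{lem:count}(i), they are the pairs $(\nu xu,\nu xyu)$ with $x\in P$ and $u\in U$. So $\mathscr G$ is $\mathscr L^\nu$, with the stated composition, degree map and $1$-skeleton. It is countable because $P$ is countable and each $\nu xU$ is finite. Hence $\mathscr G$ is a $P$-graph, and it is strongly simple because its morphisms are pairs of objects.

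If $\alpha=\nu g$ is an object of $\mathscr G$, then the automorphism $g$ of $\mathscr L$ carries $\mathscr G=\mathscr L^\nu$ onto $\mathscr L^\alpha=\mathscr G^\alpha$. Thus $\mathscr G$ is regular.

Finally, $\mathscr G^\nu=\mathscr G$. If also $\mathscr G^\alpha=\mathscr G$, then $\nu\xrightarrow{x}\alpha\xrightarrow{y}\nu$ for some $x,y\in P$. The composite $(\nu,\nu)$ has degree $xy=1$, whence $x\in P\cap P^{-1}=\triv$ and $\alpha=\nu$. So $\mathscr G$ is rooted, with root $\nu$.
\end{proof}

\begin{remark}
In~\cite{PRW} the composition rule is written with the same element of $U$ in both factors. This can always be arranged. Indeed, if $\nu\xrightarrow{x}\alpha\xrightarrow{y}\beta\xrightarrow{z}\gamma$ with $x,y,z\in P$, then $\gamma=\nu xyzu$ for some $u\in U$, and uniqueness of factorisation gives first $\beta=\nu xyu$ and then $\alpha=\nu xu$.
\end{remark}

\section{Examples}
\label{sec:examples}

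The first example shows that Theorem~\ref{thm:main} applies in cases not covered by~\cite[Theorem~5.15]{PRW}. In contrast with the example discussed in~\cite[Remark~7.1]{PRW}, its semigroup is generated by a basis of~$H$.

\begin{example}
\label{ex:not_tidy}
Let $H\cong\ZZ^2$ be the discrete group of diagonal $2\times2$ matrices whose diagonal entries are integer powers of a prime $p$. Put
\[
G=\QQ_p^2\rtimes H\quad\text{and}\quad U=\{(a,b)\in\ZZ_p^2\mid a\equiv b \bmod p\}.
\]
The matrices $x=\diag(p^{-1},p^{-1})$ and $y=\diag(p^{-1},p^{-2})$ form a basis of $H$. Let $P=\{x^iy^j\mid i,j\geq0\}$. Both $x^{-1}Ux$ and $y^{-1}Uy$ lie in $p\ZZ_p^2\leq U$, so $m(z)=|U:z^{-1}Uz|$ for all $z\in P$. Hence $m(x^iy^j)=p^{2i+3j}$ and Theorem~\ref{thm:main} applies.

However, $U$ is not tidy for $h=xy^{-1}=\diag(1,p)$. Conjugation by $h$ maps $\ZZ_p^2$ into itself, so that $s(h)=1$, but it sends $(1,1)\in U$ to $(1,p)\notin U$, so that $m(h)>1$.
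\end{example}

The second example shows that commutativity cannot simply be dropped from Lemma~\ref{lem:disjoint}.

\begin{example}
\label{ex:free}
Let $H$ be the free group on $a$ and $b$. It acts freely by right multiplication on the tree $T$ with vertex set $H$ and edges $\{h,ah\}$ and $\{h,bh\}$ for $h\in H$. Let $G=\Aut(T)$, let $U$ be the stabiliser of the arc $\nu=(1,a)$, and let $P$ be the monoid generated by $x=a^2$ and $y=ba$. If $w\in P$ has length $n$ in $a$ and $b$, then $(\nu,\nu w)$ is an $n$-move in the sense of Example~\ref{ex:tree}, and so $m(w)=3^n$. Thus $P$ is multiplicative over $U$ and $H\cap U=\triv$. Nevertheless $E_x=E_y$, because each is the set of all $2$-moves.
\end{example}

\section{Comments and Questions}
\label{sec:questions}

\begin{remark}
Although $\mathscr G$ does not detect whether $U$ is tidy for $H$, it does detect multiplicativity. Keep the hypotheses of Theorem~\ref{thm:main} other than multiplicativity, and suppose that its conclusion holds. Since $H\cap U=\triv$, the morphisms of degree $x$ with domain $\nu$ are the $m(x)$ pairs $(\nu,\nu xu)$ with $u\in U$. An isomorphism $\mathscr G\to\mathscr G^\alpha$ must send the root $\nu$ to $\alpha$, so every object is the domain of $m(x)$ morphisms of degree $x$. The factorisation property now gives $m(xy)=m(x)m(y)$. This count is essentially that of~\cite[Proposition~5.9]{PRW}.
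\end{remark}

\begin{remark}
A version of the construction for nilpotent groups is asked for in~\cite[Remark~7.2]{PRW}. Let $H$ be any countable subgroup of $G$ with $H\cap U=\triv$, and let $P$ be a subsemigroup of $H$ that satisfies $P\cap P^{-1}=\triv$ and is multiplicative over $U$. Assume that $P$ contains no free semigroup of rank two. This holds when $H$ is nilpotent, because every nilpotent group satisfies a non-trivial semigroup law~\cite{Ma,NT}.

The orbitals $E_x$ with $x\in P$ are then still pairwise disjoint. For suppose that $E_x=E_y$ with $x\neq y$ in $P$. Then $\nu x$ and $\nu y$ are distinct points of $\nu xU$, so $m(x)=m(y)\geq2$. By assumption, two distinct words in $x$ and $y$ represent the same element, and applying $m$ shows that they have the same length. Cancelling on the right gives $ax=by$, where $a$ and $b$ are represented by words of a common length $n\geq0$. By Lemma~\ref{lem:count}, each of the relations $E_a$ and $E_b$ is the $n$-fold composite of $E_x$ with itself, so $E_a=E_b$. Hence $(\nu,\nu x,\nu ax)$ and $(\nu,\nu y,\nu by)$ are distinct $(x,a)$-paths with the same end points, contrary to Lemma~\ref{lem:count}(ii).

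Now take the morphisms of degree $y$ to be the pairs $(\nu xu,\nu yxu)$ with $x\in P$ and $u\in U$, and write composition from right to left. With these conventions the rest of the proof of Theorem~\ref{thm:main} makes no use of commutativity, and it again yields a regular, rooted, strongly simple $P$-graph. Example~\ref{ex:free} shows that the assumption about free semigroups cannot be omitted.
\end{remark}

\begin{remark}
The classification problem raised in~\cite[Remark~7.3]{PRW} is not addressed here. The $P$-graphs of Theorem~\ref{thm:main} have the further property that, for each $x\in P$, the group $U$ permutes transitively the finitely many morphisms of degree $x$ leaving the root. Which regular, rooted, strongly simple $P$-graphs with this much symmetry arise from a group in this way?
\end{remark}

\begin{thebibliography}{99}

\bibitem{BRW}
U.~Baumgartner, J.~Ramagge and G.~A.~Willis,
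\emph{Scale-multiplicative semigroups and geometry: automorphism groups of trees},
Groups Geom. Dyn. \textbf{10} (2016), 1051--1075; arXiv:1312.1064.

\bibitem{BSV}
N.~Brownlowe, A.~Sims and S.~T.~Vittadello,
\emph{Co-universal $C^*$-algebras associated to generalised graphs},
Israel J. Math. \textbf{193} (2013), 399--440.

\bibitem{BT}
T.~P.~Bywaters and S.~Tornier,
\emph{Willis theory via graphs},
Groups Geom. Dyn. \textbf{13} (2019), 1335--1372.

\bibitem{IM}
N.~Iwahori and H.~Matsumoto,
\emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{25} (1965), 5--48.

\bibitem{KP}
A.~Kumjian and D.~Pask,
\emph{Higher rank graph $C^*$-algebras},
New York J. Math. \textbf{6} (2000), 1--20.

\bibitem{Ma}
A.~I.~Mal'cev,
\emph{Nilpotent semigroups},
Ivanov. Gos. Ped. Inst. U\v{c}. Zap. Fiz.-Mat. Nauki \textbf{4} (1953), 107--111.

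\bibitem{Mo}
R.~G.~M\"oller,
\emph{Structure theory of totally disconnected locally compact groups via graphs and permutations},
Canad. J. Math. \textbf{54} (2002), 795--827.

\bibitem{NT}
B.~H.~Neumann and T.~Taylor,
\emph{Subsemigroups of nilpotent groups},
Proc. Roy. Soc. London Ser. A \textbf{274} (1963), 1--4.

\bibitem{PRW}
C.~E.~Praeger, J.~Ramagge and G.~A.~Willis,
\emph{A graph-theoretic description of scale-multiplicative semigroups of automorphisms},
arXiv:1710.00439 (2017). Numbered references are to this version.

\bibitem{Sh}
G.~Shimura,
\emph{Introduction to the arithmetic theory of automorphic functions},
Princeton University Press, 1971.

\bibitem{Wi94}
G.~A.~Willis,
\emph{The structure of totally disconnected, locally compact groups},
Math. Ann. \textbf{300} (1994), 341--363.

\bibitem{Wi01}
G.~A.~Willis,
\emph{Further properties of the scale function on a totally disconnected group},
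J. Algebra \textbf{237} (2001), 142--164.

\bibitem{Wi04}
G.~A.~Willis,
\emph{Tidy subgroups for commuting automorphisms of totally disconnected groups: an analogue of simultaneous triangularisation of matrices},
New York J. Math. \textbf{10} (2004), 1--35.

\bibitem{Wi25}
G.~A.~Willis,
\emph{Flat groups of automorphisms of totally disconnected, locally compact groups},
arXiv:2512.10509 (2025).

\end{thebibliography}

\end{document}
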